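\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[subsection]
\newtheorem{rem}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[mydef]{Proposition}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{thma}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\dlog}{dlog}

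\title{Herr complexes and Tate duality over higher local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Tate's local duality for local fields of any dimension and for all finite coefficients, including those of order divisible by the last residue characteristic. Galois cohomology is computed by a Herr complex, or by a syntomic complex in characteristic $p$. We show that its differentials are strict with closed image for the higher topology, and that the cup product is a perfect Pontrjagin duality for the resulting topologies.
\end{abstract}
\maketitle

\section{Introduction}

Tate's local duality underlies most of what is known about the Galois cohomology of $p$-adic fields, and Kato's higher local class field theory suggests what its analogue in higher dimension should be. Let $d\geq1$ and let $K$ be a \emph{$d$-local field}: there are fields $K=k_d,\dots,k_0$ such that $k_i$ is complete discretely valued with residue field $k_{i-1}$ and $k_0$ is finite, say of characteristic $p$. For a finite $G_K$-module $M$ put $M^*=\Hom(M,\Q/\Z)$ and let $M(j)$ be the Tate twist. If $K$ has characteristic $p$ and $p^nM=0$, the twist is $M\otimes_{\Z/p^n}W_n\Omega^j_{\log}[-j]$. The cup product and Kato's trace map give a pairing
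\begin{equation}\label{pairing}
H^i(K,M(j))\times H^{d+1-i}(K,M^*(d-j))\longrightarrow \Q/\Z .
\end{equation}
By work of Deninger and Wingberg, this is a perfect pairing of finite groups if the order of $M$ is prime to $p$ or if $k_1$ has characteristic $0$ (cf.\ \cite{DW} and \cite[Theorem I.2.17]{ADT}). In the other cases the groups are usually infinite, and the problem is to find the structure on them for which \eqref{pairing} is perfect.

For Milnor $K$-groups, which correspond to $M=\Z/p^n$ and $i=j$, an answer is given by Kato's existence theorem \cite{KaEx}. Zerbes \cite{Ze} studied the same coefficients with $(\varphi,\Gamma)$-modules, for odd $p$ and under a smoothness hypothesis on $K$, with proofs written for $d=2$. She deferred the case of general modules. For general $M$ the strongest perfectness result we know of is due to Galet \cite{Ga2}, who builds on Kato--Suzuki \cite{KS} and Suzuki \cite{Su}. He shows that if $k_2$ has characteristic $0$, then \eqref{pairing} is a Pontrjagin duality of locally compact groups. In mixed characteristic this is the case $d=2$. Beyond it, local compactness cannot be expected. In arbitrary dimension, Galet's earlier preprint \cite{Ga1} states that \eqref{pairing} is non-degenerate. For lack of a suitable topology it gives up perfectness, and it leaves open which characters are cup products. Our main result settles this problem, and its proof does not use \cite{Ga1}.

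\begin{thma}[cf.\ Theorem \ref{main}]\label{A}
Let $K$ be any $d$-local field and $M$ a bounded complex of finite $G_K$-modules. The higher topology induces Hausdorff topologies on the groups $H^i(K,M(j))$ which are independent of all choices. The pairing \eqref{pairing} identifies each of its two factors, as a topological group, with the Pontrjagin dual of the other.
\end{thma}

Poincar\'e duality for varieties over $K$, with constructible coefficients of any order invertible in $K$, follows at once (cf.\ Corollary \ref{var}).

The topology in Theorem \ref{A} is constructed without reference to the pairing. Suppose that $K$ has mixed characteristic and that $M$ is $p$-primary. Then $H^*(K,M)$ is the cohomology of a Herr complex. Its terms are modules of finite length over a Cohen ring of $\Fp((t_1))\cdots((t_d))$, so they carry Parshin's higher topology, and we give the cohomology the subquotient topology.

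For $d=1$, Herr \cite{He2} proved Tate duality by dualizing this complex, which turns $\varphi$ into $\psi$. The method requires the differentials to be strict with closed image. Kupferer and Venjakob \cite[\S1 and \S5.2]{KV} identify this as the obstacle when $\Gamma$ has dimension greater than one. For Lubin--Tate towers they relate the $\varphi$- and $\psi$-complexes by duality over the Iwasawa algebra and the self-duality of a Koszul resolution. We use this device too, but Tate duality is an input for them, so we have to prove strictness directly.

\begin{thma}[cf.\ Theorem \ref{strict}]\label{B}
In mixed characteristic, the differentials of the Herr complex are strict with closed image for the higher topology. Moreover, each $H^i(K,M)$ is a quotient of a closed subgroup of a module of finite length over a Cohen ring of $\Fp((t_1))\cdots((t_{d-1}))$.
\end{thma}

The second assertion gives finiteness for $d=1$ and local compactness for $d=2$. For the proof we compare $\varphi$ with $\psi$ while keeping track of bounded sets. This reduces the question to operators over the residue field, where the following closed range theorem applies.

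\begin{thma}[cf.\ Theorem \ref{closedrange}]\label{Cc}
Let $R$ be the standard Cohen ring of $\Fp((t_1))\cdots((t_r))$. Every finite sum of Frobenius-linear maps between $R$-modules of finite length is strict with closed image for the higher topology.
\end{thma}

This class of maps contains additive polynomials, Cartier operators and differential operators. For $r=1$, images of additive polynomials were studied by van den Dries and Kuhlmann \cite{DK}. Theorem \ref{Cc} also yields Theorem \ref{A} in characteristic $p$. The prime $p=2$ is allowed throughout.

\section{Preliminaries}

\subsection{On Linearly Topologized Groups}

A \emph{topological group} will always be an abelian group of finite exponent in which the open subgroups form a basis of neighbourhoods of $0$. The letter $J$ is reserved for discrete divisible groups. The open subgroups of $H$ are exactly the kernels of the continuous homomorphisms $H\to J$.

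The \textbf{Pontrjagin dual} $H^\vee$ is the group of continuous characters $H\to\Q/\Z$ with the compact-open topology. The annihilators $Q^\perp$ of the compact sets $Q\subseteq H$ form a basis of neighbourhoods of $0$ in it. The topology of pointwise convergence on $H^\vee$ is called \emph{weak}. A pairing $H\times H'\to\Q/\Z$ is \textbf{perfect} if it induces topological isomorphisms $H\cong H'^\vee$ and $H'\cong H^\vee$.

\begin{lem}\label{HB}
Let $S$ be a subgroup of a topological group $H$. Every continuous homomorphism $\chi\colon S\to J$ extends continuously to $H$. If $S$ is closed and $y\notin S$, some element of $H^\vee$ kills $S$ but not $y$.
\end{lem}
\begin{proof}
Choose an open subgroup $W$ with $\chi(S\cap W)=0$. Extend $\chi$ to $S+W$ by zero on $W$, and then to $H$ by divisibility. For the second claim choose $W$ with $y\notin S+W$ and use a character of the discrete group $H/(S+W)$.
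\end{proof}

\begin{mydef}
A homomorphism is \textbf{admissible} if it is continuous, strict (i.e.\ open onto its image) and has closed image. A complex is admissible if its differentials are. Cohomology groups carry the subquotient topology.
\end{mydef}

\begin{lem}\label{cx}
Let $C$ be an admissible complex.
\begin{enumerate}
\item The group $H^i(C)$ is Hausdorff, and $H^{-i}(C^\vee)\to H^i(C)^\vee$ is bijective.
\item If $f\colon C\to C'$ is a continuous map of admissible complexes with admissible cone, then $H^i(f)$ is admissible.
\end{enumerate}
\end{lem}
\begin{proof}
Write $Z^i$ and $B^i$ for cocycles and coboundaries. In (1), the group is Hausdorff because $B^i$ is closed, and surjectivity is Lemma \ref{HB}. A continuous character of $C^i$ which kills $Z^i$ factors continuously through $B^{i+1}$ by strictness. It then extends to $C^{i+1}$, which gives injectivity.

For (2), restrict the differential $C^i\oplus C'^{i-1}\to C^{i+1}\oplus C'^i$ of the cone to the preimage of $0\oplus C'^i$. We get an open map from $Z^i\oplus C'^{i-1}$ onto the closed subgroup $f(Z^i)+B'^i$, and the claim follows.
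\end{proof}

\begin{mydef}[cf.\ \cite{CMT}]
A topological group $H$ is \textbf{barrelled} if every weakly compact subset of $H^\vee$ has open annihilator in $H$.
\end{mydef}

This property passes to quotients. The last step of the next proof is a special case of a theorem of Glicksberg \cite{Gl}.

\begin{lem}\label{pont}
Let $H$ and $H'$ be barrelled Hausdorff groups, with a pairing which induces bijections $H\to H'^\vee$ and $H'\to H^\vee$. Then the pairing is perfect, and it determines both topologies.
\end{lem}
\begin{proof}
If $Q\subseteq H'$ is weakly compact, in particular if it is compact, then $Q^\perp$ is open in $H$. Conversely, let $W\subseteq H$ be an open subgroup. Then $Q=W^\perp=(H/W)^\vee$ is weakly compact and $W=Q^\perp$. So the pairing determines the topology of $H$. By symmetry it only remains to show that this $Q$ is compact in $H'$.

An open subgroup $W'\subseteq H'$ is weakly closed, so $Q/(Q\cap W')$ is profinite for the weak topology. Each of its abstract characters extends to $H'/W'$, hence comes from $H$ and is weakly continuous. An infinite profinite abelian group of finite exponent has a quotient $\mathbb{F}_\ell^I$ with $I$ infinite, and therefore a discontinuous character. Thus $Q\cap W'$ has finite index in $Q$ and is weakly open. The two topologies on $Q$ coincide.
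\end{proof}

\subsection{Some Facts on Higher Local Fields}\label{hlf}

Put $R_0=\Z_p$ and let $R_r$ be the $p$-adic completion of $R_{r-1}((t_r))$. This is a complete discrete valuation ring with uniformizer $p$ and residue field
\[F_r=\Fp((t_1))\cdots((t_r)).\]
The substitution $t_i\mapsto t_i^p$ defines a Frobenius lift $\sigma$, and $R_r$ is finite free over $\sigma(R_r)$. By Cohen's structure theory, a $d$-local field of characteristic $p$ is a finite separable extension of $F_d$. One of \emph{mixed characteristic}, meaning $\operatorname{char}k_d=0$ and $\operatorname{char}k_{d-1}=p$, is a finite extension of $R_{d-1}[1/p]$ (cf.\ \cite[Part I, \S1]{Inv}).

We use two results of Kato (cf.\ \cite{KaII}, \cite{KaGal} and \cite[Part I, \S5]{Inv}).
\begin{itemize}
\item For every $d$-local field $K$ there are trace isomorphisms $H^{d+1}(K,\Z/n(d))\cong\Z/n$, compatible with corestriction and with change of $n$.
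\item If $K$ has mixed characteristic, then $\mathrm{cd}_p(K)=d+1$.
\end{itemize}
By the first of these, Shapiro's lemma is compatible with \eqref{pairing}.

\section{Modules over iterated Laurent series}

This section is devoted to Theorem \ref{Cc}. On the way we obtain a criterion for admissibility (Proposition \ref{crit}) which will also apply to the Herr complex.

\subsection{Lattices and the Higher Topology}

An \textbf{$r$-module} is an $R_r$-module of finite length. For $r\geq1$ write $t=t_r$ and $R^+=R_{r-1}[[t]]$. The ring $R^+$ is noetherian, and $R_r/p^n=(R^+/p^n)[1/t]$.

A \textbf{lattice} in an $r$-module $U$ is a finitely generated $R^+$-submodule $L$ with $L[1/t]=U$. Every other lattice lies between $t^jL$ and $t^{-j}L$ for some $j$. The lattices define the \emph{$t$-adic topology}, for which $U$ is complete and Hausdorff. Subsets of lattices are called \emph{bounded}. A lattice induces lattices in all submodules and quotients of $U$. If $L\subseteq L'$ are lattices, then $L'/L$ is an $(r-1)$-module.

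\begin{mydef}\label{top}
The \textbf{higher topology} on a $0$-module is the discrete one. For $r\geq1$, a subgroup $W$ of an $r$-module is open if it contains a lattice $L$ such that $(W\cap L')/L$ is open in $L'/L$ for all lattices $L'\supseteq L$.
\end{mydef}

By induction on $r$ one sees that $L$ may be shrunk, that this defines a group topology, and that linear maps are continuous. In particular, finite direct sums carry the product topology. On $R_r/p^n$ we obtain the usual topology of \cite[Part I, \S1]{Inv}. It has the basis $\{\sum a_it^i\mid a_i\in W_i\}$, where the $W_i\subseteq R_{r-1}/p^n$ are open subgroups and are the whole group for $i\gg0$. Topological terms refer to the higher topology unless we say ``$t$-adic''.

\begin{rem}\label{chars}
Let $\ct\colon F_r\to\Fp$ be the coefficient of $t_1^0\cdots t_r^0$. A continuous character of $F_r$ is a family $(\chi_i)_{i\in\Z}$ of continuous characters of $F_{r-1}$ with $\chi_i=0$ for $i\gg0$. By induction it equals $a\mapsto\ct(ab)$ for a unique $b\in F_r$. Hence $\ell\mapsto\ct\circ\ell$ is a bijection $\Hom_{F_r}(V,F_r)\to V^\vee$ for every finite dimensional $F_r$-vector space $V$.
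\end{rem}

\begin{mydef}
Let $U,V$ be $r$-modules.
\begin{enumerate}
\item An additive map $f\colon U\to V$ is \textbf{Frobenius-linear} of type $(a,b)$, where $a,b\geq0$, if $f(\sigma^a(x)u)=\sigma^b(x)f(u)$ for all $x\in R_r$ and $u\in U$. Finite sums of Frobenius-linear maps are called \textbf{algebraic}.
\item A subgroup of $V$ is \textbf{definable} if it is of the form $g(\ker h)$ for algebraic maps $g,h$ of $r$-modules with the same source.
\end{enumerate}
\end{mydef}

The second notion is that of a positive primitive definable subgroup in the model theory of modules. A map of type $(a,b)$ is also of type $(a+1,b+1)$, so composites of algebraic maps are algebraic. Definable subgroups are stable under finite products and under images by algebraic maps. They are also stable under preimages, since $f^{-1}(g(\ker h))$ is a projection of the kernel of $(x,u)\mapsto(f(x)-g(u),h(u))$.

\begin{mydef}
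Let $r\geq1$ and let $U,V$ be $r$-modules.
\begin{enumerate}
\item An additive map $f\colon U\to V$ is \textbf{locally algebraic} if for all lattices $L'\subseteq U$ and $N\subseteq V$ there are lattices $L\subseteq L'$ and $N'\supseteq N$ with $f(L)\subseteq N$ and $f(L')\subseteq N'$, such that $L'/L\to N'/N$ is an algebraic map of $(r-1)$-modules.
\item A subgroup $S\subseteq V$ is \textbf{locally definable} if it is $t$-adically closed and
\[S(N',N)=\bigl((S\cap N')+N\bigr)/N\]
is definable in $N'/N$ for all lattices $N\subseteq N'$.
\end{enumerate}
\end{mydef}

In (1) we may shrink $L$ and enlarge $N'$. Hence sums and matrices of locally algebraic maps are locally algebraic. Such maps are $t$-adically continuous and preserve bounded sets.

Algebraic maps are locally algebraic. Indeed, let $f$ be of type $(a,b)$. Then $f(L')$ is bounded because $L'$ is finitely generated over $\sigma^a(R^+)$. Moreover $f(t^{p^aj}L')=t^{p^bj}f(L')$, and the induced maps on subquotients are again of type $(a,b)$.

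\subsection{Strictness for the $t$-adic Topology}

Let $r\geq1$. A \emph{null sequence} is one which tends to $0$ in the $t$-adic topology.

\begin{mydef}
An additive map $f\colon U\to V$ of $r$-modules is \textbf{$t$-strict} if
\begin{itemize}
\item[(S1)] for every lattice $L\subseteq U$ there is a lattice $N\subseteq V$ with $f(U)\cap N\subseteq f(L)$, and
\item[(S2)] for every lattice $N\subseteq V$ there is a lattice $L\subseteq U$ with $f(U)\cap N\subseteq f(L)$.
\end{itemize}
\end{mydef}

Equivalently, null sequences in $f(U)$ lift to null sequences in $U$, and bounded sequences lift to bounded sequences. Linear maps are $t$-strict.

Let $\sigma^a_*V$ be $V$ with scalars restricted along $\sigma^a$. This is an $r$-module, and every lattice of $V$ is a lattice of $\sigma^a_*V$. So the two have the same bounded sets and the same null sequences. In particular, Frobenius-linear maps are $t$-strict.

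\begin{lem}\label{pencil}
Let $\alpha\colon U\to V$ be linear and $\beta\colon U\to V$ be $\sigma$-semilinear. Then $f=\alpha+\beta$ is $t$-strict.
\end{lem}
\begin{proof}
As in the reduction of Kronecker pencils, we use induction on the sum of the lengths of $U$ and $V$. Let $U_1\subseteq U$ and $V_1\subseteq V$ be submodules with
\[\alpha(U_1)+\beta(U_1)\subseteq V_1,\qquad f(U)\cap V_1=f(U_1).\]
If $f_1\colon U_1\to V_1$ and $\bar f\colon U/U_1\to V/V_1$ are $t$-strict, then so is $f$. Indeed, given a null (resp.\ bounded) sequence $y_n$ in $f(U)$, the hypothesis on $\bar f$ provides a null (resp.\ bounded) sequence $u_n$ in $U$ with $y_n-f(u_n)\in f(U)\cap V_1$. We then apply the hypothesis on $f_1$ to these differences.

If $\beta$ is not injective, take $U_1=\ker\beta$ and $V_1=\alpha(U_1)$. Then $f_1$ is linear and surjective, and induction applies to $\bar f$. If $\alpha$ is not surjective, take $V_1=\alpha(U)$ and $U_1=\beta^{-1}(V_1)=f^{-1}(V_1)$. Then $\bar f$ is semilinear, and induction applies to $f_1$. So we may assume that $\alpha$ is surjective and $\beta$ is injective.

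For (S1), let $L$ be a lattice and put $N=\alpha(L)$. For $j\gg0$ we have $\beta(t^jL)=t^{pj}\beta(L)\subseteq t^{j+1}N$, so $f$ induces a surjection $t^jL\to t^jN/t^{j+1}N$. By completeness, $f(t^jL)=t^jN$ for $j\gg0$.

For (S2), let $N$ be a lattice. Then $L=\beta^{-1}(N)$ is a lattice, because $\beta\colon U\to\sigma_*V$ is linear and injective. If $u\in t^{-j-1}L\setminus t^{-j}L$, then $\beta(u)\notin t^{-pj}N$, whereas $\alpha(t^{-j-1}L)\subseteq t^{-pj}N$ for $j\gg0$. For such $j$ we get $f(u)\notin N$. Hence $f^{-1}(N)$ is bounded.
\end{proof}

\begin{prop}\label{tstrict}
Every algebraic map $f\colon U\to V$ is $t$-strict.
\end{prop}
\begin{proof}
We may assume that the types of the summands of $f$ have the same first entry $a$. Replacing $U$ by $\sigma^a_*U$, we can write $f=\sum_{j=0}^mg_j$ with $g_j$ semilinear for $\sigma^j$. Put $U_j=R_r\otimes_{\sigma^j,R_r}U$. Let $\tilde g_j\colon U_j\to V$ be the linearization of $g_j$, and define $\iota\colon U_{j-1}\to U_j$ by $x\otimes u\mapsto\sigma(x)\otimes u$. Lemma \ref{pencil} applies to
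\[\tilde f\colon\bigoplus_{j=0}^mU_j\to V\oplus\bigoplus_{j=1}^mU_j,\qquad (u_j)\mapsto\Bigl(\sum_j\tilde g_j(u_j),\ (\iota(u_{j-1})-u_j)_{j\geq1}\Bigr).\]
We have $\tilde f((u_j))=(y,0)$ if and only if $u_j=\iota^j(u_0)$ for all $j$ and $f(u_0)=y$. So both lifting properties pass from $\tilde f$ to $f$.
\end{proof}

\subsection{Strictness for the Higher Topology}

We prove the following statement by induction on $r$.
\begin{itemize}
\item[$(\ast_r)$] Algebraic maps of $r$-modules are admissible, and definable subgroups of $r$-modules are barrelled.
\end{itemize}

\begin{lem}\label{defopen}
Suppose that all algebraic maps of $r$-modules are admissible. Then every definable subgroup $S$ of an $r$-module $V$ is closed, and $S\to k(S)$ is open for every algebraic map $k$ with source $V$.
\end{lem}
\begin{proof}
Write $S=g(\ker h)$. Then $S=\{y\mid(y,0)\in\im(g,h)\}$ is closed. The map $kg\colon\ker h\to k(S)$ is the restriction of the strict map $(kg,h)$ to the full preimage of $k(S)\times0$, so it is open. It factors through the continuous surjection $\ker h\to S$, which gives the claim.
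\end{proof}

\begin{lem}\label{locdef}
Assume $(\ast_{r-1})$ and let $S$ be a locally definable subgroup of an $r$-module $V$.
\begin{enumerate}
\item $S$ is closed.
\item Let $N$ be a lattice and $\chi\colon S\to J$ a homomorphism with $\chi(S\cap N)=0$. Then $\chi$ is continuous if and only if the induced map $S(N',N)\to J$ is continuous for all lattices $N'\supseteq N$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $V_j=t^{-j}N/N$ and $S_j=S(t^{-j}N,N)$, so that $S_{j+1}\cap V_j=S_j$. Suppose that $\chi$ is continuous on every $S_j$, and let $\chi_j\colon V_j\to J$ be continuous and equal to $\chi$ on $S_j$. Then $\chi_j$ and $\chi$ glue to a homomorphism on $V_j+S_{j+1}$. It is continuous, because the addition map $V_j\times S_{j+1}\to V_j+S_{j+1}$ is open by Lemma \ref{defopen}. By Lemma \ref{HB} it extends to a continuous $\chi_{j+1}\colon V_{j+1}\to J$. In the limit we obtain a homomorphism $V\to V/N\to J$ which extends $\chi_j$ and $\chi$. Its kernel is open by Definition \ref{top}.

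Starting with $j=0$ proves the ``if'' part of (2). For (1), let $y\notin S$. Choose $N$ with $y\notin S+N$ and $j$ with $y\in t^{-j}N$. As $S_j$ is closed, there is a continuous character $\chi_j$ of $V_j$ which kills $S_j$ but not $y$. The construction with $\chi=0$ gives an open subgroup which contains $S$ but not $y$.

Finally, let $\chi$ be continuous and extend it to $V$. For a small lattice $N_1\subseteq N$ it induces a continuous map on $N'/N_1$, and so on $S(N',N_1)$. The surjection $S(N',N_1)\to S(N',N)$ is open by Lemma \ref{defopen}. This proves the ``only if'' part.
\end{proof}

\begin{lem}\label{BS}
Assume $(\ast_{r-1})$. Then every locally definable subgroup $S$ of an $r$-module is barrelled.
\end{lem}
\begin{proof}
Let $Q\subseteq S^\vee$ be weakly compact. We first show by a gliding hump argument that $Q$ kills $S\cap N$ for some lattice $N$. Otherwise there are $\chi_j\in Q$ and lattices $N_j$ with
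\[N_{j+1}\subseteq tN_j,\qquad \chi_j(S\cap N_j)\neq0,\qquad \chi_j(S\cap N_{j+1})=0.\]
Let $\chi\in Q$ be a cluster point of $(\chi_j)$. It kills some $S\cap N_m$. For $j\geq m$ choose successively $s_j\in S\cap N_j$ with $\chi_j(s_m+\dots+s_j)\neq0$. The $t$-adic sum $s=\sum s_j$ lies in $S\cap N_m$. Thus $\chi(s)=0$, while $\chi_j(s)\neq0$ for all $j\geq m$, a contradiction.

By Lemma \ref{locdef}(2), $Q$ now defines a weakly compact subset of each $S(N',N)^\vee$. Its annihilator in $S(N',N)$ is open by $(\ast_{r-1})$. Embedding $S/Q^\perp$ in some $J$ and using Lemma \ref{locdef}(2) again, we see that $Q^\perp$ is open in $S$.
\end{proof}

\begin{prop}\label{crit}
Assume $(\ast_{r-1})$ and let $f\colon U\to V$ be a locally algebraic, $t$-strict map of $r$-modules. Then $f$ is admissible, and $\ker f$ and $\im f$ are locally definable.
\end{prop}
\begin{proof}
\emph{Continuity.} Let $W\subseteq V$ be an open subgroup, with $N\subseteq W$ as in Definition \ref{top}, and choose a lattice $L_0$ with $f(L_0)\subseteq N$. For $L'\supseteq L_0$, choose $L\subseteq L_0$ and $N'$ such that $L'/L\to N'/N$ is algebraic. Then $(f^{-1}(W)\cap L')/L$ is open in $L'/L$, and its image in $L'/L_0$ is open by $(\ast_{r-1})$.

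\emph{The kernel.} The group $Z=\ker f$ is $t$-adically closed. Given lattices $L_0\subseteq L'$, use (S1) to choose $N$ with $f(U)\cap N\subseteq f(L_0)$. Then
\[(Z\cap L')+L_0=(f^{-1}(N)\cap L')+L_0.\]
So $Z(L',L_0)$ is the image of the kernel of an algebraic map $L'/L\to N'/N$ with $L\subseteq L_0$, and is definable.

\emph{The image.} Put $S=f(U)$. An element of its $t$-adic closure is the sum of a null sequence in $S$, so it lies in $S$ by (S1). Given lattices $N\subseteq N'$, use (S2) to choose $L'$ with $S\cap N'\subseteq f(L')$. Then choose $L\subseteq L'$ and $N''\supseteq N'$ such that $\bar f\colon L'/L\to N''/N$ is algebraic. The group $S(N',N)$ is the preimage of $\im\bar f$ in $N'/N$, so it is definable. By Lemma \ref{locdef}, $S$ is closed.

\emph{Strictness.} Let $W\subseteq U$ be an open subgroup, with $L_0\subseteq W$ as in Definition \ref{top}. Choose $\chi\colon S\to J$ with kernel $f(W)$. By (S1), $\chi$ kills $S\cap N$ for some $N$. For $N'\supseteq N$, take $\bar f$ as above with $L\subseteq L_0\subseteq L'$. Then $\chi$ induces a map on $\im\bar f$ which kills $\bar f((W\cap L')/L)$. This subgroup is open in $\im\bar f$ by $(\ast_{r-1})$. Hence $\chi$ is continuous on $S(N',N)$. By Lemma \ref{locdef} it is continuous on $S$, so $f(W)$ is open in $S$.
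\end{proof}

\begin{thm}\label{closedrange}
For every $r\geq0$, algebraic maps of $r$-modules are admissible and definable subgroups are barrelled. In particular, the preceding four results hold unconditionally.
\end{thm}
\begin{proof}
For $r=0$ all groups are finite. Assume $(\ast_{r-1})$. By Propositions \ref{tstrict} and \ref{crit}, every algebraic map $h$ of $r$-modules is admissible with locally definable kernel. This kernel is barrelled by Lemma \ref{BS}. By Lemma \ref{defopen}, a definable subgroup $g(\ker h)$ is a topological quotient of it.
\end{proof}

\section{Galois cohomology in terms of $(\varphi,\Gamma)$-modules}

We now show that the differentials of the Herr complex satisfy the hypotheses of Proposition \ref{crit}. In this section all Galois modules are $p$-primary.

\subsection{The Coefficient Ring}

Put $r=d-1$ and $K_0=R_r[1/p]$. Let
\[K_m=K_0\bigl(\mu_{p^m},t_1^{1/p^m},\dots,t_r^{1/p^m}\bigr),\qquad K_\infty=\bigcup_mK_m,\]
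and write $G_m=G_{K_m}$, $G_\infty=G_{K_\infty}$ and $\Gamma_m=G_m/G_\infty$. A choice of compatible roots identifies $\Gamma_0$ with $\Z_p^r\rtimes\Z_p^\times$. The normal subgroup $\Gamma_m$ consists of the pairs $(c,u)$ with $c\equiv0$ and $u\equiv1\bmod p^m$.

Write $X=t_d$, $\A=R_d$, $\A^+=R_r[[X]]$ and $\E=F_d$. The Frobenius $\varphi$ and the elements $\gamma=(c,u)$ of $\Gamma_0$ act on $\A$ by the termwise substitutions
\[\varphi(t_i)=t_i^p,\quad\varphi(X)=(1+X)^p-1,\quad\gamma(t_i)=(1+X)^{c_i}t_i,\quad\gamma(X)=(1+X)^u-1\]
for $i\leq r$. Fix an open subgroup $\Gamma\subseteq\Gamma_0$, with preimage $G$ in $G_0$, and put $\Lambda=\Z_p[[\Gamma]]$.

We recall what we need from the theory of higher fields of norms (cf.\ \cite[\S\S1.3, 2.1, 2.3]{Sch}, \cite{An} and \cite{Fo}). The action of $\Gamma_0$ extends to an action of $G_0$ on the maximal unramified extension $\A^{\nr}$ of $\A$. This action commutes with $\varphi$ and identifies $G_\infty$ with $\Gal(\E^{\mathrm{sep}}|\E)$. For a finite $G$-module $M$ put
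\[D=D(M)=(\A^{\nr}\otimes_{\Z_p}M)^{G_\infty}.\]
The functor $D$ is exact and $\A^{\nr}\otimes_\A D=\A^{\nr}\otimes M$. Thus $D$ is a $d$-module. It carries an $X$-adically continuous semilinear action of $\Gamma$ and a commuting semilinear $\varphi$ whose linearization is bijective. There is a natural $\Gamma$-equivariant exact sequence
\begin{equation}\label{AS}
0\to H^0(G_\infty,M)\to D\xrightarrow{\varphi-1}D\to H^1(G_\infty,M)\to0 .
\end{equation}

Choose $n\geq1$ with $p^nM=0$ and put $Y=X^{p^{n-1}}$. Then $\varphi(Y)\equiv Y^p\bmod p^n$. The elements
\[T^e=t_1^{e_1}\cdots t_r^{e_r}(1+X)^{e_d},\qquad e\in\{0,\dots,p-1\}^d,\]
form a basis of $\A^+$ over $\varphi(\A^+)$. Hence the map
\begin{equation}\label{dec}
D^{\oplus p^d}\to D,\qquad(x_e)\mapsto\sum_eT^e\varphi(x_e),
\end{equation}
is bijective. For a lattice $L$, it maps $(Y^jL)^{\oplus p^d}$ onto the lattice $Y^{pj}\A^+\varphi(L)$. So both \eqref{dec} and its inverse preserve bounded sets and null sequences.

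Define $\psi(\sum T^e\varphi(x_e))=x_0$. This left inverse of $\varphi$ is $X$-adically continuous and preserves bounded sets. It commutes with $\Gamma$, because the substitution formulas show that $\bigoplus_{e\neq0}T^e\varphi(D)$ is $\Gamma$-stable.

\begin{lem}\label{localg}
The module $D$ has arbitrarily large and arbitrarily small $\Gamma$-stable lattices. The action of $\Gamma$ extends to an action of $\Lambda$ which preserves these lattices and commutes with $\varphi$ and $\psi$. The map $\varphi$ and all elements of $\Lambda$ are locally algebraic.
\end{lem}
\begin{proof}
The orbits of finitely many generators of $D$ are $X$-adically compact, hence bounded. They generate a stable lattice $L$, and all $X^jL$ are stable as well.

Let $L\subseteq L'$ be stable lattices with $X^jL'\subseteq L$. For $m\gg0$ we have $(1+X)^{p^m}\equiv1\bmod(p^n,X^j)$. Then $\Gamma$ acts $\sigma^m(R_r)$-linearly on $L'/L$, and $\Gamma_m$ acts $\A^+$-linearly. After enlarging $m$, the group $\Gamma_m$ fixes a finite set of generators of $L'/L$ and so acts trivially. Hence $\Lambda$ acts on $L'/L$ by maps of type $(m,m)$. Passing to the limit gives a locally algebraic action on $D$, which commutes with $\varphi$ and $\psi$ by continuity. Finally, $\varphi$ preserves bounded sets, is $X$-adically continuous and induces maps of type $(0,1)$ on subquotients.
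\end{proof}

\begin{lem}\label{contr}
Let $L$ be a stable lattice and let $D^{++}$ be the set of all $x\in D$ for which $(\varphi^k(x))_k$ is a null sequence.
\begin{enumerate}
\item $D^{++}$ is a $\Lambda$-submodule which contains a lattice and is functorial in $M$. On it, $\varphi-1$ is bijective with $X$-adically continuous inverse.
\item For $j\gg0$, $\psi$ preserves $Y^{-j}L$ and $\psi-1$ is bijective on $D/Y^{-j}L$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $c$ with $\varphi(L)+\psi(L)\subseteq Y^{-c}L$. For $j\gg0$ we have
\[\varphi(Y^jL)\subseteq Y^{pj-c}L\subseteq Y^{j+1}L,\qquad\psi(Y^{-j}L)\subseteq Y^{-\lceil j/p\rceil-c}L\subseteq Y^{-j+1}L.\]
The first inclusion shows that $Y^jL\subseteq D^{++}$ and that the inverse $-\sum_{k\geq0}\varphi^k$ of $\varphi-1$ preserves $Y^jL$. The second shows that $\psi$ is locally nilpotent on $D/Y^{-j}L$.
\end{proof}

\subsection{The $\varphi$-Complex}

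The ring $\Lambda$ is noetherian \cite{La}, so $\Z_p$ has a resolution $P_\bullet$ by finitely generated free $\Lambda$-modules. We do not require it to be bounded.

\begin{mydef}
Let $M$ be a bounded complex of finite $G$-modules and put $D=D(M)$. For $f\in\{\varphi,\psi\}$ the \textbf{$f$-Herr complex} is
\[\C_f(\Gamma,D)=\Tot\Hom_\Lambda\bigl(P_\bullet,[D\xrightarrow{f-1}D]\bigr),\]
where the two copies of $D$ are placed in degrees $0$ and $1$.
\end{mydef}

The terms of $\C_\varphi(\Gamma,D)$ are $d$-modules, and its differentials are locally algebraic. Locally algebraic maps are continuous, by the first paragraph of the proof of Proposition \ref{crit}. So a different choice of $P_\bullet$ changes the complex by a continuous homotopy equivalence.

The first part of the next proposition is due to Herr \cite{He1} for $d=1$. For imperfect residue fields see \cite[Theorem 2.2.1]{Sch}, \cite{Mo} and \cite{AI}. We include the argument because we need complexes as coefficients.

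\begin{prop}\label{herr}
There are natural isomorphisms $H^i(G,M)\cong H^i(\C_\varphi(\Gamma,D(M)))$, compatible with long exact sequences. For the resulting topologies, the Shapiro isomorphism $H^i(G_0,\Ind_G^{G_0}M)\cong H^i(G,M)$ is a homeomorphism.
\end{prop}
\begin{proof}
Extend the exact functor $M\mapsto\C_\varphi(\Gamma,D(M))$ to all discrete $p$-primary modules by filtered colimits. By \eqref{AS}, its $H^0$ is $M^G$. Let $I=C(G,B)$ be the module of locally constant functions with values in a $p$-primary group $B$. By \eqref{AS}, the complex $[D(I)\to D(I)]$ is quasi-isomorphic to the acyclic discrete $\Gamma$-module $C(\Gamma,B)$. So $\C_\varphi(\Gamma,D(I))$ has no higher cohomology. Injective modules are summands of such $I$. An injective resolution $M\to I^\bullet$ therefore gives quasi-isomorphisms
\[(I^\bullet)^G\to\C_\varphi(\Gamma,D(I^\bullet))\leftarrow\C_\varphi(\Gamma,D(M)).\]

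For the second claim, note that $D(\Ind M)=\bigoplus_{\gamma\in\Gamma_0/\Gamma}\gamma D(M)$, where each $\gamma$ acts by a homeomorphism. If we use a resolution for $\Gamma_0$ also for $\Gamma$, the two Herr complexes are topologically isomorphic.
\end{proof}

\subsection{Comparison with $\psi$}

To keep track of bounded sets we work in the abelian categories of ind-objects of $\Lambda$-modules and of abelian groups. An ind-object is zero if each of its terms is killed by some transition map. Let $\DD=\DD(M)$ be the ind-object formed by the stable lattices of $D(M)$. The functor $M\mapsto\DD(M)$ is exact, because a lattice induces lattices in submodules and quotients. The operators $\varphi$ and $\psi$ act on $\DD$, and $\DD^{\psi=0}$ is a functorial direct summand. We regard $D$ as a constant ind-object.

The following lemma is a bounded form of the acyclicity of $D^{\psi=0}$, which goes back to Herr \cite{He1} and, for Kummer towers, to Andreatta and Iovita \cite{AI}.

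\begin{lem}\label{psi0}
For every finite $G$-module $M$, the complex of ind-objects $\Hom_\Lambda(P_\bullet,\DD^{\psi=0})$ is acyclic.
\end{lem}
\begin{proof}
By exactness we may assume $pM=0$. For $\Gamma_m\subseteq\Gamma$ and any $\Lambda$-module $V$ there is a functorial spectral sequence
\[H^a\bigl(\Gamma/\Gamma_m,\Ext^b_{\Z_p[[\Gamma_m]]}(\Z_p,V)\bigr)\Rightarrow\Ext^{a+b}_\Lambda(\Z_p,V).\]
So it suffices to treat $\Gamma_m$ for one large $m$.

\textbf{Step 1:} An estimate.
Let $v$ be the $X$-adic valuation on $D$ defined by a stable lattice $L$. For an additive operator $f$ put $v(f)=\inf_{x\neq0}(v(fx)-v(x))$. On $\E$ we have $v(\gamma-1)\geq p^m-1$ for $\gamma\in\Gamma_m$. Let $B$ and $A_\gamma$ be the matrices of $\varphi$ and $\gamma$ in a basis of $L$. From $A_\gamma\gamma(B)=B\varphi(A_\gamma)$ we get
\[(A_\gamma-1)\gamma(B)=B\varphi(A_\gamma-1)+B-\gamma(B).\]
Hence $w=v(A_\gamma-1)$ satisfies $w\geq\min(pw,p^m)-c$, where $c=1-v(B)-v(B^{-1})\geq1$. For $m\gg0$, continuity gives $w>c$ for all $\gamma\in\Gamma_m$, which forces $w\geq p^m-c$. So we can fix $m\geq2$ such that $v(\gamma-1)>p^{m-1}$ on $D$ for all $\gamma\in\Gamma_m$.

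\textbf{Step 2:} The action on the summands.
For $i\leq r$ let $\tau_i\in\Gamma_m$ be $p^m$ times the $i$-th basis vector of $\Z_p^r$, and let $\tau_d=(0,1+p^m)$. Each summand $D_e=T^e\varphi(D)$ is $\Gamma_m$-stable. Identify it with $D$ through \eqref{dec}. Then $\tau_i$ acts as $(1+X^{p^{m-1}})^{e_i}\tau_i$. So on $D_e$ we have
\begin{equation}\label{lead}
\tau_i-1=e_iX^{p^{m-1}}+\rho_i,\qquad v(\rho_i)>p^{m-1}\qquad(1\leq i\leq d).
\end{equation}
If $e_i\neq0$, the geometric series shows that an operator of this form is bijective and that its inverse preserves bounded sets.

\textbf{Step 3:} The cohomology.
Let $\mathcal{K}$ be the Koszul complex of the commuting operators $\tau_1-1,\dots,\tau_r-1$. On its component indexed by $I\subseteq\{1,\dots,r\}$ put
\[\tilde\tau_d=u_I\tau_d,\qquad u_I=\prod_{i\in I}\frac{\tau_i-1}{\tau_i^{1+p^m}-1}.\]
This is an endomorphism of $\mathcal{K}$, because $\tau_d\tau_i\tau_d^{-1}=\tau_i^{1+p^m}$. The Koszul complex comes from a free resolution of $\Z_p[[\Gamma_m/p^m\Z_p^r]]$, on which $\tau_d-1$ is injective with cokernel $\Z_p$. Hence the mapping fibre of $\tilde\tau_d-1$ on $\mathcal{K}$ computes $\Ext^*_{\Z_p[[\Gamma_m]]}(\Z_p,-)$ (cf.\ \cite{Mo}).

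Apply this to the summand of $\DD$ belonging to $e\neq0$. If $e_i\neq0$ for some $i\leq r$, then $\tau_i-1$ is an automorphism of the underlying ind-group, so $\mathcal{K}$ is acyclic. Otherwise $e_d\neq0$. Modulo $p$, the power series $u_I-1$ lies in the ideal generated by the $(\tau_i-1)^{p^m-1}$. Thus $v(u_I-1)>p^{m-1}$ by \eqref{lead}. So $\tilde\tau_d-1$ has the form \eqref{lead} with $i=d$ on every component, and is an automorphism of $\mathcal{K}$. In both cases the mapping fibre is acyclic.
\end{proof}

\begin{prop}\label{comp}
For every bounded complex $M$ of finite $G$-modules, the maps
\[\C_\varphi(\Gamma,\DD)\longrightarrow\C_\varphi(\Gamma,D)\xrightarrow{(\mathrm{id},-\psi)}\C_\psi(\Gamma,D)\]
are quasi-isomorphisms of complexes of ind-objects.
\end{prop}
\begin{proof}
By d\'evissage we may assume that $M$ is a module. The map $(\mathrm{id},-\psi)$ from $[\DD\xrightarrow{\varphi-1}\DD]$ to $[\DD\xrightarrow{\psi-1}\DD]$ is surjective with kernel $\DD^{\psi=0}[-1]$. By Lemma \ref{psi0}, $\C_\varphi(\Gamma,\DD)\to\C_\psi(\Gamma,\DD)$ is a quasi-isomorphism. Taking colimits gives the same for $D$.

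The cokernel of the monomorphism $\DD\to D$ is the ind-object $(D/Y^{-j}L)_j$. On it $\psi-1$ is an automorphism, by Lemma \ref{contr}(2). So $\C_\psi(\Gamma,\DD)\to\C_\psi(\Gamma,D)$ is a quasi-isomorphism, and the claim follows.
\end{proof}

\begin{thm}\label{strict}
Let $M$ be a bounded complex of finite $G$-modules. Then $\C_\varphi(\Gamma,D(M))$ is admissible, and the groups $H^i(G,M)$ are Hausdorff and barrelled. Each of them is topologically isomorphic to $S/S'$ for definable subgroups $S'\subseteq S$ of a $(d-1)$-module. Maps of complexes $M\to M_1$ induce admissible maps on cohomology.
\end{thm}
\begin{proof}
Let $\partial\colon\C^{i-1}\to\C^i$ be the differential, and let $B\subseteq Z\subseteq\C^i$ be the coboundaries and cocycles. We check that $\partial$ is $t$-strict, where $t=X$.

By Lemma \ref{contr}(1), the subcomplex $\C_\varphi(\Gamma,D^{++})$ contains a lattice in each degree and has an $X$-adically continuous contracting homotopy. This gives (S1). It also shows that $Z\cap L\subseteq B$ for small lattices $L\subseteq\C^i$.

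The ind-object $H^i(\C_\varphi(\Gamma,\DD))$ consists of the groups $(Z\cap L')/\partial(N)$, for lattices $N\subseteq\C^{i-1}$ and $L'\subseteq\C^i$ with $\partial(N)\subseteq L'$. By Proposition \ref{comp}, it maps isomorphically to the constant object $Z/B$. The vanishing of the kernel says that each $B\cap L'$ is contained in some $\partial(N)$, which is (S2). The vanishing of the cokernel says that $Z=(Z\cap L')+B$ for some $L'$.

By Proposition \ref{crit} and Lemma \ref{BS}, the complex is admissible, and $Z$ and $B$ are locally definable and barrelled. So $Z/B$ is Hausdorff and barrelled.

Choose $L\subseteq L'$ as above. Then $Z(L',L)/B(L',L)\to Z/B$ is bijective. By Lemma \ref{locdef}, a homomorphism $Z/B\to J$ is continuous if and only if it is continuous on $Z(L'',L)$ for all $L''\supseteq L'$. The addition map $Z(L',L)\times B(L'',L)\to Z(L'',L)$ is an open surjection by Lemma \ref{defopen}. So it suffices to test $L''=L'$, and our bijection is a homeomorphism.

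The last assertion follows from Lemma \ref{cx}(2), since forming the Herr complex commutes with cones.
\end{proof}

\section{Local duality}

\subsection{Mixed Characteristic}

We keep the notation of the previous section. All modules are again $p$-primary. We first compute the dual of the Herr complex over $K_2$ and modulo $p$, where no twists appear.

\begin{lem}\label{abstract}
For finite $\Fp[G_2]$-modules $V$ there are isomorphisms of abstract groups, natural in $V$,
\[H^{d+1-i}(G_2,V^*)^\vee\cong H^i(G_2,V).\]
\end{lem}
\begin{proof}
Let $\pi\colon\E\to\Fp((X))$ take the coefficient of $t_1^0\cdots t_r^0$. It commutes with $\Gamma_2$ and $\psi$. Put
\[\Res(a)=\mathrm{res}_{X=0}\Bigl(\pi(a)\frac{dX}{1+X}\Bigr).\]
The residue in one variable is invariant under change of variable and under the Cartier operator. Hence $\Res$ is invariant under $\Gamma_2$ and $\psi$.

The pairing $(\ ,\ )\colon D(V^*)\times D(V)\to\E$ is non-degenerate, $\E$-bilinear and compatible with $\varphi$ and $\Gamma_2$. By Remark \ref{chars}, the pairing $\Res(x,y)$ identifies $D(V)$ with $D(V^*)^\vee$. The transpose of $\gamma$ is $\gamma^{-1}$. The transpose of $\varphi$ is $\psi$, because $\psi((\varphi x,y))=(x,\psi y)$.

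The uniform pro-$p$ group $\Gamma_2$ is a Poincar\'e group of dimension $d$ \cite{La}. So $\Fp$ has a finite free resolution $P_\bullet$ of length $d$ over $\bar\Lambda=\Fp[[\Gamma_2]]$. The complex $\Hom_{\bar\Lambda}(P_\bullet,\bar\Lambda)[d]$, made into a complex of left modules by $\gamma\mapsto\gamma^{-1}$, is another such resolution. Using the two resolutions we obtain
\[\C_\varphi(\Gamma_2,D(V^*))^\vee\cong\C_\psi(\Gamma_2,D(V))[d+1].\]
Now apply Theorem \ref{strict} and Lemma \ref{cx}(1) on the left, and Propositions \ref{comp} and \ref{herr} on the right.
\end{proof}

We need not compare this isomorphism with the cup product, since it will only be used to prove a vanishing statement.

\begin{thm}\label{mixed}
Let $M$ be a bounded complex of finite $p$-primary $G_0$-modules and put $M'=M^*(d)$. Then the cup product pairing $H^i(G_0,M)\times H^{d+1-i}(G_0,M')\to\Q/\Z$ is perfect.
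\end{thm}
\begin{proof}
Put $T^i(M)=H^{d+1-i}(G_0,M')^\vee$. By Theorem \ref{strict}, Lemma \ref{pont} and graded commutativity, it suffices to show that the cup product induces bijections $c^i\colon H^i(G_0,M)\to T^i(M)$ for all $M$ and $i$.

\textbf{Step 1:} Cup products are continuous characters.
Let $x\in H^i(G_0,M)$. There is a quasi-isomorphism $M\to M_1$ of bounded complexes of finite modules such that $x$ is represented by a map of complexes $\Z/p^n\to M_1[i]$. To find it, represent $x$ by an invariant cocycle in an injective resolution of $M$. Take a finite subcomplex containing this cocycle and the image of $M$, and adjoin primitives for its coboundaries from the top degree downwards.

By Theorem \ref{strict}, $M_1'\to M'$ induces homeomorphisms on cohomology. Up to sign, the cup product with $x$ is induced by the map of complexes $M_1'\to\Z/p^n(d)[i]$. It is therefore a continuous map to the finite Hausdorff group $H^{d+1}(G_0,\Z/p^n(d))$.

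\textbf{Step 2:} Reduction to modules.
By Lemma \ref{cx}(1), $T^i(M)$ is the cohomology of $\C_\varphi(\Gamma_0,D(M'))^\vee$ in degree $i-d-1$. This complex is an exact functor of $M$, because short exact sequences of $d$-modules are admissible. So $T^*$ has long exact sequences, obtained by transposing those for $M'$. The maps $c^i$ are compatible with them up to sign. By the five lemma we may assume that $M$ is a module.

\textbf{Step 3:} Degree $0$.
Since $\mathrm{cd}_p(K_0)=d+1$, we have $T^i=0$ on modules for $i<0$. So $T^0$ is left exact. If $M=\Ind_U^{G_0}\Z/p^n$ for an open subgroup $U$, then $c^0$ is bijective by Shapiro's lemma and Kato's trace isomorphism. Every finite module is the kernel of a map between finite sums of such modules. Hence $c^0$ is always bijective.

\textbf{Step 4:} Higher degrees.
Extend $T^*$ and $c^*$ to all discrete $p$-primary modules by filtered colimits. As $G_2$ acts trivially on $\mu_p$, Proposition \ref{herr} and Lemma \ref{abstract} give natural isomorphisms
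\[T^i(\Ind_{G_2}^{G_0}V)\cong H^i(G_2,V)\]
for finite, hence for all, discrete $\Fp[G_2]$-modules $V$. Taking $V=C(G_2,\Fp)$, we find $T^i(C(G_0,\Fp))=0$ for $i>0$. By d\'evissage and colimits, $T^i(C(G_0,B))=0$ for $i>0$ and every $p$-primary group $B$. So both $H^i(G_0,-)$ and $T^i$ are effaceable for $i>0$. Dimension shifting from Step 3 shows that all $c^i$ are bijective.
\end{proof}

\subsection{Characteristic $p$}

Let $K=F_d$ and $0\leq j\leq d$. Let $\Omega^\bullet$ be the de Rham complex of the maximal unramified extension $R_d^{\nr}$, with basis the wedge products $\dlog t_I$. Define $F(a\dlog t_I)=\sigma(a)\dlog t_I$, so that $\mathrm{d}F=pF\mathrm{d}$. Let $\mathcal{N}^j\subseteq\Omega^\bullet$ be the subcomplex with terms $p^{\max(j-i,0)}\Omega^i$. Let $\varphi_j\colon\mathcal{N}^j\to\Omega^\bullet$ be $p^{i-j}F$ in degree $i$.

The \textbf{syntomic complex} $\mathcal{S}(j)$ is the mapping fibre of $\varphi_j-1\colon\mathcal{N}^j\to\Omega^\bullet$. Its differential and its products $\mathcal{S}(j)\otimes\mathcal{S}(j')\to\mathcal{S}(j+j')$ are
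\[(x,y)\mapsto(\mathrm{d}x,\varphi_jx-x-\mathrm{d}y),\qquad(x,y)(x',y')=\bigl(xx',\,y\varphi_{j'}(x')+(-1)^{\deg x}xy'\bigr).\]
Write $\omega^\bullet=\Omega^\bullet/p$ for the de Rham complex of $K^{\mathrm{sep}}$, with closed forms $Z^\bullet$, exact forms $B^\bullet$ and Cartier operator $C$. The two-term complexes
\[\mathcal{X}^j=[\omega^j\xrightarrow{C^{-1}-1}\omega^j/B^j],\qquad\mathcal{Y}^j=[Z^j\xrightarrow{1-C}\omega^j]\]
are resolutions of $\Omega^j_{\log}$ by acyclic $G_K$-modules (cf.\ \cite[0.2.4]{Il} and \cite[\S1]{Mi}). The next lemma is well known (cf.\ \cite[\S8]{BMS}).

\begin{lem}\label{syn}
The projection $\mathcal{S}(j)/p\to\mathcal{X}^j[-j]$ is a quasi-isomorphism. There are isomorphisms $\mathcal{S}(j)/p^n\cong W_n\Omega^j_{\log}[-j]$ in the derived category of $G_K$-modules, compatible with products.
\end{lem}
\begin{proof}
The group $H^i(\mathcal{N}^j/p)$ is $\omega^i$ for $i<j$, it is $Z^j$ for $i=j$, and it is $Z^i/B^i$ for $i>j$. The map to $Z^i/B^i$ induced by $\varphi_j-1$ is $C^{-1}$, $C^{-1}-1$ and $-1$ respectively. So the first claim follows from the Cartier isomorphism. Consequently $\mathcal{S}(j)/p^n$ has cohomology only in degree $j$, and this is flat over $\Z/p^n$ with reduction $\Omega^j_{\log}$.

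The map $(x,y)\mapsto x$ sends this cohomology multiplicatively to $H^j(\Omega^\bullet/p^n)$, which is isomorphic to $W_n\Omega^j_{K^{\mathrm{sep}}}$ by \cite[III.1]{IR}. For a unit $a$, the cocycle $(\dlog a,\,p^{-1}\log(\sigma(a)/a^p))$ of $\mathcal{S}(1)$ goes to $\dlog[\bar a]$. Products of these cocycles generate $H^j(\mathcal{S}(j)/p^n)$, since they do so modulo $p$. Hence the image is $W_n\Omega^j_{\log}$. This group is also flat over $\Z/p^n$ with reduction $\Omega^j_{\log}$ \cite[\S1.4]{CSS}, so the map is an isomorphism onto it.
\end{proof}

For a bounded complex $M$ of finite $p$-primary $G_K$-modules put
\[\C(M,j)=(M\otimes_{\Z_p}\mathcal{S}(j))^{G_K}.\]
By Hilbert's Theorem 90 and Lemma \ref{syn}, this is an exact functor of $M$ which computes $H^*(K,M(j))$. Its terms are $d$-modules. Its differentials are algebraic, since $\mathrm{d}$ is $\sigma^n(R_d)$-linear modulo $p^n$. By Theorem \ref{closedrange} it is admissible, and its cohomology groups are Hausdorff and barrelled. By Lemma \ref{cx}(2), maps $M\to M_1$ induce admissible maps on cohomology.

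\begin{thm}\label{equal}
For $K=F_d$ and $M$, $j$ as above, the pairing \eqref{pairing} is perfect.
\end{thm}
\begin{proof}
Let $p^n$ kill $M$. The trace $\C^{d+1}(\Z/p^n,d)\to\Z/p^n$ is continuous, because its kernel is closed of finite index. Multiplication by a fixed cochain is an algebraic map, hence continuous. So the product defines a map of complexes
\[\C(M^*,d-j)\longrightarrow\C(M,j)^\vee[-d-1].\]
By Lemmas \ref{cx} and \ref{pont}, it suffices to show that this is a quasi-isomorphism for all $M$ and $j$. Both sides are exact in $M$, so we may assume that $M$ is a module killed by $p$.

The projection $\C(M,j)\to(M\otimes\mathcal{X}^j)^{G_K}[-j]$ is then an algebraic quasi-isomorphism, where $K$ acts on $\omega^j/B^j$ through Frobenius. By Theorem \ref{closedrange} and Lemma \ref{cx}(2), it induces homeomorphisms on cohomology.

Following Milne \cite[\S1]{Mi}, we lift the product of logarithmic forms to a map of complexes $\mathcal{X}^j\otimes\mathcal{Y}^{d-j}\to\mathcal{Y}^d$. It is the wedge product in degree $0$. In degree $1$ it consists of
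\begin{align*}
\omega^j\times\omega^{d-j}&\to\omega^d,&(x,y)&\mapsto x\wedge y,\\
\omega^j/B^j\times Z^{d-j}&\to\omega^d,&(x,y)&\mapsto C(x\wedge y).
\end{align*}
Both are non-degenerate pairings of finite dimensional $K^{\mathrm{sep}}$-vector spaces, the second for the action through Frobenius. For the second, note that $C(x\wedge y)$ is non-degenerate on $\omega^j\times\omega^{d-j}$ and that $\mathrm{d}$ is self-adjoint up to sign.

The functional $a\dlog t_1\wedge\dots\wedge\dlog t_d\mapsto\ct(a)$ on $\Omega^d_K$ is non-zero and $C$-invariant. Up to a unit it is therefore the trace on $\Omega_K^d/(1-C)\cong\Fp$. By Galois descent and Remark \ref{chars}, the pairing identifies $(M^*\otimes\mathcal{Y}^{d-j})^{G_K}$ with the continuous dual of the admissible complex $(M\otimes\mathcal{X}^j)^{G_K}$, shifted by $-1$. Lemma \ref{cx}(1) concludes the proof.
\end{proof}

\subsection{The General Case}

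Let $K$ be any $d$-local field and $M$ a bounded complex of finite $G_K$-modules. The prime-to-$p$ part of $H^i(K,M(j))$ is finite, and we give it the discrete topology. For $p$-primary $M$ we distinguish three cases.
\begin{enumerate}
\item If $K$ has characteristic $p$, we induce $M$ to a subfield $F_d$ as in \S\ref{hlf} and use the syntomic complex. For $j\notin[0,d]$ both groups in \eqref{pairing} vanish.
\item If $K$ has mixed characteristic, we induce $M(j)$ to a subfield $K_0=R_{d-1}[1/p]$ and use the Herr complex.
\item If the residue field $k$ of $K$ has characteristic $0$, the inertia group is $I=\widehat\Z(1)$. The complex $R\Gamma(I,M(j))$ has finite cohomology, so it is represented by a bounded complex of finite $G_k$-modules. We use the topology of $H^i(k,R\Gamma(I,M(j)))$, defined by induction on $d$.
\end{enumerate}

\begin{thm}\label{main}
These topologies are Hausdorff and independent of all choices, and the pairing \eqref{pairing} is perfect for all $i,j\in\Z$. Morphisms in the bounded derived category of finite $G_K$-modules induce admissible maps on cohomology. So do restriction and corestriction for finite separable extensions.
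\end{thm}
\begin{proof}
The prime-to-$p$ part is \cite[Theorem I.2.17]{ADT}. In cases (1) and (2), perfectness follows from Shapiro's lemma and Theorems \ref{equal} and \ref{mixed}. In case (3) we argue as in \cite{DW}, and we may take $j=0$. The cup product for $I$ identifies $R\Gamma(I,M^*(d))$ with $R\Gamma(I,M)^*(d-1)[-1]$. Up to sign, the trace of $K$ is the residue map followed by the trace of $k$. So the pairing for $(K,M)$ is, up to sign, the one for $(k,R\Gamma(I,M))$, and induction reduces us to case (2).

All the groups are barrelled and Hausdorff. By Lemma \ref{pont} their topologies are determined by the pairing, so no choice matters. We have seen that maps of complexes induce admissible maps. In particular quasi-isomorphisms induce homeomorphisms, so the same holds for morphisms in the derived category. Finally, under Shapiro's lemma, restriction and corestriction are induced by the maps $M\to\Ind M$ and $\Ind M\to M$.
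\end{proof}

\begin{cor}\label{var}
Let $K$ be a $d$-local field, $n$ an integer invertible in $K$, and $f\colon V\to\operatorname{Spec}K$ separated of finite type. Let $\mathcal{F}$ be a bounded complex of constructible sheaves of $\Z/n$-modules on $V$, and put $\mathbb{D}\mathcal{F}=R\mathcal{H}om(\mathcal{F},f^!\Z/n)$. Then there is a perfect pairing of topological groups
\[H^i_c(V,\mathcal{F})\times H^{d+1-i}(V,\mathbb{D}\mathcal{F}(d))\to\Z/n .\]
If $V$ is smooth of pure dimension $e$ and $\mathcal{F}$ is a locally constant sheaf, the second factor is $H^{2e+d+1-i}(V,\mathcal{F}^*(d+e))$.
\end{cor}
\begin{proof}
The complex $M=Rf_!\mathcal{F}$ is bounded with finite cohomology, and $Rf_*\mathbb{D}\mathcal{F}=M^*$ by Verdier duality. Apply Theorem \ref{main} to $M$.
\end{proof}

\begin{rem}
The description of the image of the cup product can be made explicit. Let $K=K_m$ with $m\geq2$ and let $M$ be a module killed by $p$. With the resolution from the proof of Lemma \ref{psi0}, the Herr complex has the term $D(M)^{\oplus\binom{d+1}{i}}$ in degree $i$. By Theorem \ref{main}, Lemma \ref{HB} and Remark \ref{chars}, a character of $H^i(K,M)$ is a cup product if and only if it is given on cocycles by
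\[(x_a)_a\mapsto\sum_a\Res(x_a,y_a)\qquad\text{for some }y_a\in D(M^*).\]
It would be interesting to have a description of the topology in mixed characteristic which uses neither the field of norms nor the pairing.
\end{rem}

\begin{thebibliography}{99}

\bibitem{An} F.~Andreatta, \emph{Generalized ring of norms and generalized $(\varphi,\Gamma)$-modules}, Ann. Sci. \'Ecole Norm. Sup. \textbf{39} (2006).

\bibitem{AI} F.~Andreatta and A.~Iovita, \emph{Global applications of relative $(\varphi,\Gamma)$-modules I}, Ast\'erisque \textbf{319} (2008).

\bibitem{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129} (2019).

\bibitem{CMT} M.~J. Chasco, E.~Mart\'{\i}n-Peinador and V.~Tarieladze, \emph{On Mackey topology for groups}, Studia Math. \textbf{132} (1999).

\bibitem{CSS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and C.~Soul\'e, \emph{Torsion dans le groupe de Chow de codimension deux}, Duke Math. J. \textbf{50} (1983).

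\bibitem{DW} C.~Deninger and K.~Wingberg, \emph{Artin--Verdier duality for $n$-dimensional local fields involving higher algebraic $K$-sheaves}, J. Pure Appl. Algebra \textbf{43} (1986).

\bibitem{DK} L.~van den Dries and F.-V. Kuhlmann, \emph{Images of additive polynomials in $\mathbb{F}_q((t))$ have the optimal approximation property}, Canad. Math. Bull. \textbf{45} (2002).

\bibitem{Inv} I.~Fesenko and M.~Kurihara (eds.), \emph{Invitation to higher local fields}, Geom. Topol. Monogr. \textbf{3}, 2000.

\bibitem{Fo} J.-M. Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux I}, The Grothendieck Festschrift II, Birkh\"auser, 1990.

\bibitem{Ga1} A.~Galet, \emph{Higher local duality in Galois cohomology}, arXiv:2410.16047.

\bibitem{Ga2} A.~Galet, \emph{Arithmetic duality for finite Galois modules over two-dimensional local fields of mixed characteristic}, arXiv:2512.00886.

\bibitem{Gl} I.~Glicksberg, \emph{Uniform boundedness for groups}, Canad. J. Math. \textbf{14} (1962).

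\bibitem{He1} L.~Herr, \emph{Sur la cohomologie galoisienne des corps $p$-adiques}, Bull. Soc. Math. France \textbf{126} (1998).

\bibitem{He2} L.~Herr, \emph{Une approche nouvelle de la dualit\'e locale de Tate}, Math. Ann. \textbf{320} (2001).

\bibitem{Il} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979).

\bibitem{IR} L.~Illusie and M.~Raynaud, \emph{Les suites spectrales associ\'ees au complexe de de Rham--Witt}, Publ. Math. IH\'ES \textbf{57} (1983).

\bibitem{KaII} K.~Kato, \emph{A generalization of local class field theory by using $K$-groups II}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 603--683.

\bibitem{KaGal} K.~Kato, \emph{Galois cohomology of complete discrete valuation fields}, Lecture Notes in Math. \textbf{967}, Springer, 1982, 215--238.

\bibitem{KaEx} K.~Kato, \emph{Existence theorem for higher local fields}, in \cite{Inv}, 165--195.

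\bibitem{KS} K.~Kato and T.~Suzuki, \emph{Duality theories for $p$-primary \'etale cohomology III}, J. Math. Sci. Univ. Tokyo \textbf{26} (2019), 223--248.

\bibitem{KV} B.~Kupferer and O.~Venjakob, \emph{Herr-complexes in the Lubin-Tate setting}, arXiv:2006.07895.

\bibitem{La} M.~Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES \textbf{26} (1965).

\bibitem{Mi} J.~S. Milne, \emph{Duality in the flat cohomology of a surface}, Ann. Sci. \'Ecole Norm. Sup. \textbf{9} (1976).

\bibitem{ADT} J.~S. Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

\bibitem{Mo} K.~Morita, \emph{Galois cohomology of a $p$-adic field via $(\Phi,\Gamma)$-modules in the imperfect residue field case}, arXiv:math/0507009.

\bibitem{Sch} A.~J. Scholl, \emph{Higher fields of norms and $(\phi,\Gamma)$-modules}, Doc. Math., Extra Volume Coates (2006).

\bibitem{Su} T.~Suzuki, \emph{Class field theory, Hasse principles and Picard--Brauer duality for two-dimensional local rings}, arXiv:2210.01396.

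\bibitem{Ze} S.~L. Zerbes, \emph{The higher Hilbert pairing via $(\phi,G)$-modules}, arXiv:0705.4269.

\end{thebibliography}
\end{document}
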